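\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{{\mathbf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Fast instabilities near steady Euler flows]{Fast instabilities near steady Euler flows\\ with a hyperbolic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how unstable a small steady perturbation of a steady 2D Euler flow can be. Let $u_0$ be a nondegenerate steady flow in a bounded domain, with maximal normal mode growth rate $\Lambda$ and Lyapunov exponent $\mu$. We prove that the upper limit of the growth rates of smooth steady flows converging to $u_0$ in $C^{1,\alpha}$ equals $\max\{\Lambda,(1-2\alpha)\mu\}$. Thus, at a stable flow with a hyperbolic stagnation point, the growth rate is continuous in $C^{1,\alpha}$ if and only if $\alpha\geq 1/2$. It follows that H{\o}iland's bound of the growth rate by the maximum of vorticity does not extend from shear flows to general steady flows.
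\end{abstract}

\maketitle

\section{Introduction}

The stability of steady ideal flows has been studied since the work of Helmholtz, Kelvin and Rayleigh. The classical approach is to linearize the Euler equation and look for exponentially growing normal modes. For parallel flows this leads to an ordinary differential equation, and to a rich theory described in \cite{DR}. Much less is known when the streamlines are more complicated, especially when there are hyperbolic stagnation points.

Let $D\subset\R^2$ be a bounded domain with smooth boundary. By a steady flow we mean a vector field $u\in C^\infty(\overline D)$ such that
\[
u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi),\qquad \omega=\Delta\psi,\qquad u\cdot\nabla\omega=0,
\]
with $\psi$ constant on each component of $\partial D$. A number $\lambda$ with $\re\lambda>0$ is an unstable eigenvalue of $u$ if the equation
\begin{equation}\label{lin}
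\lambda v+(u\cdot\nabla)v+(v\cdot\nabla)u+\nabla \pi=0,\qquad \dv v=0
\end{equation}
has a nonzero solution $v\in H^1(D)$ tangent to $\partial D$. The growth rate $\Lambda(u)$ is the supremum of $\re\lambda$ over the unstable eigenvalues, and $\Lambda(u)=0$ if there are none.

For shear flows in a channel, the inequality of H{\o}iland \cite{Hoi} (see also \cite{How}) gives
\begin{equation}\label{hoiland}
\Lambda(u)\leq \tfrac12\|\omega\|_{L^\infty}.
\end{equation}
For general flows, the energy estimate gives only $\Lambda(u)\leq\|\nabla u\|_{L^\infty}$. Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH} showed that strain at a hyperbolic point does amplify the energy of short waves. Shvydkoy and Latushkin \cite{SL1,SL2} proved that, on the torus, the essential spectrum in the energy space is the strip $|\re\lambda|\leq\mu$, where $\mu$ is the Lyapunov exponent of the flow. But the strip collapses to the imaginary axis for perturbations with square integrable vorticity, and so it gives no information on normal modes. Unstable eigenvalues of non-parallel flows have been found by other methods: for rapidly oscillating flows in \cite{FVY}, under the criteria of \cite{Lin1}, and for the Taylor--Green vortex in \cite{CCDV}, following the numerical study \cite{ZPS}.

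One can also ask how the growth rate depends on the flow. Instability is robust under small perturbations \cite{FSV}, but stability need not be. Lin and Zeng \cite{LZ} constructed unstable shear flows whose vorticity is arbitrarily close to that of the Couette flow in $H^s$, $s<3/2$, and showed that there are none for $s>3/2$. These results leave open a quantitative question: can an arbitrarily small steady perturbation of a stable flow have a growth rate of order one? To measure this, for $0<\alpha<1$ we set
\[
\Lambda_\alpha(u_0)=\lim_{\delta\to0}\ \sup\big\{\Lambda(u):\ u \text{ is a steady flow},\ \|u-u_0\|_{C^{1,\alpha}(\overline D)}<\delta\big\}.
\]
As far as we know, no flow with $\Lambda_\alpha(u_0)>\Lambda(u_0)$ has been known.

Our goal in this paper is to compute $\Lambda_\alpha$. We will say that $u_0$ is a Morse flow if it does not vanish on $\partial D$ and $\nabla u_0$ is invertible at every stagnation point. These points are then centers or saddles. The Lyapunov exponent $\mu$ of a Morse flow is the largest eigenvalue of $\nabla u_0$ over all saddles, and $\mu=0$ if there are no saddles.

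\begin{theorem}\label{upper}
Let $u_0$ be a steady Morse flow and $0<\alpha<1$. Then
\[
\Lambda_\alpha(u_0)\leq\max\{\Lambda(u_0),(1-2\alpha)\mu\}.
\]
\end{theorem}

To construct nearby steady flows, we will use the standard nondegeneracy condition
\begin{equation}\label{nondeg}
\Delta\psi_0=F(\psi_0),\quad F\in C^\infty(\R),\qquad \Delta-F'(\psi_0)\ \text{ is injective on } H^1_0(D).
\end{equation}
The injectivity is automatic if $F'(\psi_0)>-\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $D$. This is the range of Arnold's stability theorems \cite{AK}, and it includes all flows of constant vorticity.

\begin{theorem}\label{lower}
Let $u_0$ be a steady flow satisfying \eqref{nondeg}. Suppose that $u_0$ has a saddle $p\in D$ with eigenvalues $\pm\nu$, $\nu>0$, and an orbit homoclinic to $p$. Let $0<\alpha<1/2$ and $0<\sigma<(1-2\alpha)\nu$. Then for all small $z>0$ there is a steady flow $u_z$ with an unstable eigenvalue $\lambda_z$, such that
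\[
\|u_z-u_0\|_{C^{1,\alpha}(\overline D)}\to0,\qquad \lambda_z=\sigma+\frac{i}{z}+o(1)\qquad\text{as } z\to0.
\]
\end{theorem}

\begin{corollary}\label{formula}
Let $u_0$ be a steady Morse flow satisfying \eqref{nondeg}, and suppose that $\psi_0$ takes different values at different saddles. Then for every $0<\alpha<1$,
\[
\Lambda_\alpha(u_0)=\max\{\Lambda(u_0),(1-2\alpha)\mu\}.
\]
\end{corollary}

\begin{corollary}\label{nohoiland}
Let $D$ be any smooth bounded domain with exactly two holes. There are steady flows $u_j$ in $D$, bounded in $C^1$, such that $\|\omega_j\|_{L^\infty}\to0$ and $\inf_j\Lambda(u_j)>0$. In particular, \eqref{hoiland} fails in $D$ with any constant in place of $1/2$.
\end{corollary}

For an explicit simply connected example, take
\[
\psi_0=x_1^4-6x_1^2x_2^2+x_2^4-2x_1^2+32x_2^2,\qquad D=\{|x_1|<2,\ |x_2|<1,\ \psi_0<1\}.
\]
This flow has two centers and one saddle, with $\mu=16$. Its vorticity is constant, so $\Lambda(u_0)=0$, and the nonlinear evolution even conserves every $L^q$ norm of $\omega-\omega_0$. Yet $\Lambda_\alpha(u_0)=16(1-2\alpha)$ for $\alpha<1/2$. There is no contradiction, since a fast instability can saturate at a small amplitude.

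Let us describe the mechanism. A streamline at distance $z$ from the homoclinic orbit has period $T\approx\nu^{-1}\log(1/z)$, so a layer of such streamlines is sheared by a factor $1/z$ in one turn. We place in this layer a steady ripple of vorticity, with amplitude $z^\theta$ and wavelength $z^2$. Its $C^\alpha$ norm is about $z^{\theta-2\alpha}$. A wave of length $z$ acts on the ripple and creates a fine vorticity pattern, which the next passage by the saddle unwinds. The wave then reappears, multiplied by $z^{\theta-1}$. This gives the growth rate $(1-\theta)\nu$.

The ingredients of this picture are classical. Amplification by unwinding is due to Orr \cite{Orr}. The reappearance of a wave is an echo \cite{GOM}, an effect central to nonlinear inviscid damping \cite{BM}. Oscillating steady profiles were used to produce instability in \cite{BFY,FVY}. Here the saddle supplies a polynomially large shear in logarithmic time, and this allows a vanishing ripple to sustain growth of order one.

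We note two limitations. Theorem~\ref{lower} does not cover flows whose separatrices are all heteroclinic. Also, Corollary~\ref{nohoiland} uses the circulation around the holes, and we do not prove its analog for a fixed simply connected domain.

In Section~\ref{prelims} we reduce \eqref{lin} to an equation with a compact operator. Section~\ref{secupper} contains the proof of Theorem~\ref{upper}. In Section~\ref{seclower} we prove Theorem~\ref{lower} and the corollaries.

\section{Preliminaries}\label{prelims}

Let $H$ be the space of complex valued functions in $H^1(D)$ that are constant on each boundary component and vanish on the outer one. We use the notation
\[
\langle\varphi,\chi\rangle=\int_D\nabla\varphi\cdot\nabla\chi\,dx,\qquad \|\varphi\|=\|\nabla\varphi\|_{L^2},\qquad \{f,g\}=\nabla^\perp f\cdot\nabla g.
\]
The pairing is bilinear, with no complex conjugation. The fields $\nabla^\perp\varphi$, $\varphi\in H$, form the orthogonal complement of the gradients in $L^2$.

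Let $X_t$ be the flow map of a steady flow $u$. For a Lipschitz function $g$ and $\varphi,\chi\in H$, define
\begin{equation}\label{Bdef}
B_t[g](\varphi,\chi)=\int_D\{\varphi,g\}\,\chi\circ X_t\,dx=\int_D g\,\{\chi\circ X_t,\varphi\}\,dx.
\end{equation}
The second equality holds because $\nabla^\perp\varphi$ is orthogonal to gradients, so it remains true with any $H^1$ function in place of $\chi\circ X_t$. For $\re\lambda>0$, define an operator $M_g(\lambda)$ on $H$ by
\[
\langle M_g(\lambda)\varphi,\chi\rangle=\int_0^\infty e^{-\lambda t}B_t[g](\varphi,\chi)\,dt.
\]
The next lemma is a version of the reduction used in \cite{Lin1,LV}.

\begin{lemma}\label{reduction}
The operator $M_g(\lambda)$ is compact and analytic in $\lambda$, and
\begin{equation}\label{decay}
\|M_g(\lambda)\|\leq\frac{C(D)\|\nabla g\|_{L^\infty}}{|\lambda|}\Big(1+\frac{\|u\|_{L^\infty}}{\re\lambda}\Big).
\end{equation}
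A number $\lambda$ is an unstable eigenvalue of $u$ if and only if $\Id-M_\omega(\lambda)$ is not invertible.
\end{lemma}

\begin{proof}
Since $X_t$ preserves area, we have $\langle M_g\varphi,\chi\rangle=-\int w\chi\,dx$, where
\[
w=-\int_0^\infty e^{-\lambda t}\{\varphi,g\}\circ X_{-t}\,dt\in L^2(D).
\]
This gives analyticity, and also compactness because $H$ embeds compactly in $L^2$. The bound \eqref{decay} follows by integrating by parts in $t$, as $\partial_t(\chi\circ X_t)=(u\cdot\nabla\chi)\circ X_t$.

Now take $g=\omega$. The function $w$ satisfies
\begin{equation}\label{weq}
\int_D w\,(\lambda\chi-u\cdot\nabla\chi)\,dx+\int_D\{\varphi,\omega\}\chi\,dx=0,\qquad \chi\in H.
\end{equation}
It is the only $L^2$ function that does so for all $\chi\in C_c^\infty(D)$. Indeed, for the difference $w'$ of two such functions, $\int w'\,\chi\circ X_t\,dx=e^{\lambda t}\int w'\chi\,dx$ must stay bounded.

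Write $v=\nabla^\perp\varphi$ with $\varphi\in H\cap H^2$. Since
$(u\cdot\nabla)v+(v\cdot\nabla)u=\nabla(u\cdot v)-\Delta\varphi\,\nabla\psi-\omega\nabla\varphi$,
equation \eqref{lin} is equivalent to
\begin{equation}\label{weak}
\lambda\langle\varphi,\chi\rangle+\int_D\Delta\varphi\;u\cdot\nabla\chi\,dx-\int_D\{\varphi,\omega\}\chi\,dx=0,\qquad\chi\in H.
\end{equation}
Testing with compactly supported $\chi$, we see that each of the equations \eqref{weak} and $\varphi=M_\omega\varphi$ implies $\Delta\varphi=w$. In particular, the second one implies $\varphi\in H^2$. When $\Delta\varphi=w$, the sum of the left hand sides of \eqref{weq} and \eqref{weak} is $\lambda\langle\varphi-M_\omega\varphi,\chi\rangle$. So the two equations are equivalent, and the Fredholm alternative completes the proof.
\end{proof}

We will also need the familiar triangular structure of the differential of a planar Hamiltonian flow. It only requires $\psi\in C^2$. Set $n=\nabla\psi/|\nabla\psi|^2$.

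\begin{lemma}\label{shear}
If $u(x)\neq0$, then
\[
DX_t(x)u(x)=u(X_tx),\qquad DX_t(x)n(x)=n(X_tx)+S\,u(X_tx),
\]
where $|S|\leq C\|\nabla u\|_{L^\infty}\big|\int_0^t|u(X_sx)|^{-2}ds\big|$.
\end{lemma}

\begin{proof}
The first identity holds for any autonomous flow. The form of the second follows from $\psi\circ X_t=\psi$. Differentiating it in $t$, we get $S'u=(n\cdot\nabla)u-(u\cdot\nabla)n$, and the right hand side is bounded by $C\|\nabla u\|_{L^\infty}/|u|$.
\end{proof}

\section{The upper bound on the growth rate}\label{secupper}

The idea of this section is that $X_t$ stretches exponentially only in thin layers around the separatrices. A related observation, that the averaged stretching of a planar flow is subexponential, was used by Lin \cite{Lin2}.

Fix a steady Morse flow $u_0$ and a small $\eps>0$. Throughout this section, $u$ is a steady flow sufficiently close to $u_0$ in $C^1$. The required closeness and all constants may depend on $u_0$ and $\eps$, but not on $u$. The stagnation points of $u$ are small displacements of those of $u_0$, and $|u|$ is comparable to the distance to the nearest one (or to $1$, if there are none). Let $c_1,\dots,c_J$ be the values of $\psi$ at the saddles, and set
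\[
d(x)=\min\{1,|\psi(x)-c_1|,\dots,|\psi(x)-c_J|\}.
\]
This function is Lipschitz and invariant under $X_t$.

\begin{lemma}\label{stretch}
For all $t\in\R$, we have
\begin{equation}\label{ratio}
|u(X_tx)|\leq Ce^{(\mu+\eps)|t|}|u(x)|.
\end{equation}
For $t\geq0$ and $f\in H^1(D)$, we have
\begin{gather}
\|DX_t\|_{L^\infty}\leq C(1+t)e^{(\mu+\eps)t},\label{expb}\\
|\nabla(f\circ X_t)|\leq C(1+t)\big(d^{-1/2}|\nabla f|+d^{-1}|u\cdot\nabla f|\big)\circ X_t.\label{linb}
\end{gather}
\end{lemma}

\begin{proof}
At each stagnation point $p$ of $u_0$, choose an inner product in which $\nabla u_0(p)$ is symmetric (for a saddle) or antisymmetric (for a center). Denote its norm by $|\cdot|_p$. Along trajectories, $u'=(\nabla u)u$. Hence $|(\log|u|_p)'|\leq\mu+\eps$ in a small fixed disk around $p$. Choose $r>0$ such that $|u|_p>r$ on the boundaries of these disks. Let $q=\min\{|u|_p,r\}$ in the disks and $q=r$ elsewhere. Then $q$ is Lipschitz, comparable to $|u|$, and $|(\log q)'|\leq\mu+\eps$. This proves \eqref{ratio}.

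Write $U_s=|u(X_sx)|$. By Lemma~\ref{shear}, the nonzero entries of $DX_t(x)$ in the unit tangent and normal frames are $U_t/U_0$, $U_0/U_t$ and $SU_0U_t$. The last one is bounded by $C\int_0^t(U_0/U_s)(U_t/U_s)\,ds$. So \eqref{expb} follows from \eqref{ratio}.

Each center has an invariant neighborhood of fixed size in which $|u|^2$ is comparable to the deviation of $\psi$ from its critical value. There $U_s$ is comparable to $U_0$, so $|DX_t|\leq C(1+t)$, which implies \eqref{linb}. Outside these neighborhoods we have $|u|^2\geq cd$. Thus $U_t/U_0+U_0/U_t\leq Cd^{-1/2}$ and $|S|\leq Ct/d$, and \eqref{linb} follows from Lemma~\ref{shear}.
\end{proof}

\begin{lemma}\label{trace}
For $\chi\in H$, $0<z\leq2$ and $0\leq s\leq1$,
\[
\int_{\{d\leq z\}}|\chi\circ X_s-\chi|^2dx\leq Czs\|\chi\|^2,\qquad \int_{\{d\leq z\}}|\chi|^2dx\leq Cz^{1-2\eps}\|\chi\|^2.
\]
\end{lemma}

\begin{proof}
The function $f=\chi\circ X_s-\chi=\int_0^s(u\cdot\nabla\chi)\circ X_r\,dr$ belongs to $H^1_0(D)$. By Lemma~\ref{stretch},
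\[
\|\nabla f\|_{L^2}\leq C\|\chi\|,\qquad \big\|f/|u|\big\|_{L^2}\leq Cs\|\chi\|.
\]
Both claims are now clear for $z\geq1/2$. For smaller $z$ it suffices to consider one layer $L=\{|\psi-c_j|\leq z\}$. Let
\[
\beta=\max\{-z,\min\{z,\psi-c_j\}\},\qquad n_\kappa=\frac{\nabla\psi}{|u|^2+\kappa},\quad\kappa>0.
\]
Then $|n_\kappa|\leq1/|u|$ and $|\dv n_\kappa|\leq C/(|u|^2+\kappa)$. The identity $\int_D\dv(\beta|f|^2n_\kappa)\,dx=0$ gives
\[
\int_L\frac{|u|^2|f|^2}{|u|^2+\kappa}\,dx\leq Cz\Big(\big\|f/|u|\big\|_{L^2}\|\nabla f\|_{L^2}+\big\|f/|u|\big\|_{L^2}^2\Big).
\]
Letting $\kappa\to0$, we obtain the first claim.

Similarly, from $\int_D\dv(\beta n_z)\,dx=O(z)$ we get
\[
\int_L\frac{|u|^2}{|u|^2+z}\,dx\leq Cz+Cz\int_D\frac{dx}{|u|^2+z}\leq Cz\log(1/z).
\]
The set $\{|u|^2\leq z\}$ has area $O(z)$, so $|L|\leq Cz\log(1/z)$. The second claim follows from H\"older's inequality, since $H\subset L^q$ for all $q<\infty$.
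\end{proof}

The next lemma is the source of the exponent $1/2$. It says that composition with $X_t$ preserves almost half a derivative of an $H^1$ function, with only linear growth in time.

\begin{lemma}\label{split}
Let $\chi\in H$, $t\geq0$ and $h=2^{-k}$ with $k\geq0$ an integer. There exists $\Theta\in H^1(D)$ such that
\[
\|\nabla\Theta\|_{L^2}+h^{-1}\|\chi\circ X_t-\Theta\|_{L^2}\leq C(1+t)h^{-1/2-\eps}\|\chi\|.
\]
\end{lemma}

\begin{proof}
Assume $\|\chi\|=1$. For $z\in\{h,2h,4h,\dots,1\}$, choose Lipschitz functions $\eta_z\geq0$ depending only on $d$, supported in $\{z/2\leq d\leq2z\}$, with $|\nabla\eta_z|\leq C/z$. We arrange that $\sum_z\eta_z\leq1$, with equality on $\{d\geq h\}$. Define
\[
\chi_z=\frac zh\int_0^{h/z}\chi\circ X_s\,ds,\qquad \Theta=\sum_z\eta_z\,(\chi_z\circ X_t).
\]
Then $\|\chi_z\|\leq C$ and $u\cdot\nabla\chi_z=(z/h)(\chi\circ X_{h/z}-\chi)$. By Lemma~\ref{trace}, on the invariant set $\{d\leq2z\}$ we have
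\[
\|\chi_z-\chi\|_{L^2}\leq Ch^{1/2},\qquad \|u\cdot\nabla\chi_z\|_{L^2}\leq Czh^{-1/2},\qquad \|\chi_z\|_{L^2}\leq Cz^{1/2-\eps}.
\]
Using \eqref{linb}, we obtain
\[
\|\nabla\Theta\|_{L^2}\leq C\sum_z\Big(z^{-1/2-\eps}+(1+t)\big(z^{-1/2}+h^{-1/2}\big)\Big).
\]
Applying Lemma~\ref{trace} also on $\{d\leq h\}$, we get $\|\chi\circ X_t-\Theta\|_{L^2}\leq Ch^{1/2-\eps}+C\sum_zh^{1/2}$. Each sum has $k+1\leq Ch^{-\eps}$ terms, and the lemma follows.
\end{proof}

\begin{proposition}\label{kernel}
Let $0<\alpha<1$ and $\sigma>\max\{0,(1-2\alpha)\mu\}$. If $u$ is sufficiently close to $u_0$ in $C^1$, then for all Lipschitz $g$ and $t\geq0$,
\[
|B_t[g](\varphi,\chi)|\leq C(u_0,\alpha,\sigma)\,e^{\sigma t}\|g\|_{C^\alpha}\|\varphi\|\|\chi\|.
\]
\end{proposition}

\begin{proof}
Choose $\kappa\in(0,1)$ with $\kappa<2\alpha$ and $(1-\kappa)\mu<\sigma$. Then choose $\eps$ so small that $\kappa(1/2+\eps)<\alpha$ and $(1-\kappa)(\mu+\eps)<\sigma$. Assume that the three norms equal $1$. Extending $g$ to the plane and mollifying, we write it as a uniformly convergent sum $\sum_{k\geq0}g_k$ with
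\[
\|g_k\|_{L^\infty}+h\|\nabla g_k\|_{L^\infty}\leq Ch^\alpha,\qquad h=2^{-k}.
\]
For any $\Theta\in H^1(D)$,
\[
B_t[g_k](\varphi,\chi)=\int_Dg_k\{\Theta,\varphi\}\,dx+\int_D\{\varphi,g_k\}(\chi\circ X_t-\Theta)\,dx.
\]
We can either take $\Theta$ from Lemma~\ref{split}, or take $\Theta=\chi\circ X_t$ and use \eqref{expb}. Therefore
\begin{align*}
|B_t[g_k](\varphi,\chi)|&\leq C(1+t)h^\alpha\min\{h^{-1/2-\eps},e^{(\mu+\eps)t}\}\\
&\leq C(1+t)h^{\alpha-\kappa(1/2+\eps)}e^{(1-\kappa)(\mu+\eps)t}.
\end{align*}
It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\sigma_1>\sigma>\max\{\Lambda(u_0),(1-2\alpha)\mu\}$. Denote by $X^0_t$ and $M^0_g$ the objects associated with $u_0$. By Lemma~\ref{reduction}, the operators $\Id-M^0_{\omega_0}(\lambda)$ have uniformly bounded inverses in the half-plane $\re\lambda\geq\sigma_1$.

Suppose that $\|u-u_0\|_{C^{1,\alpha}}<\delta$, and write
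\[
M_\omega-M^0_{\omega_0}=M_{\omega-\omega_0}+(M_{\omega_0}-M^0_{\omega_0}).
\]
By Proposition~\ref{kernel}, the first term has norm at most $C\delta/(\sigma_1-\sigma)$ in this half-plane. For the second term, use the identity
\[
\chi\circ X_t-\chi\circ X_t^0=\int_0^t\big[(u-u_0)\cdot\nabla(\chi\circ X^0_{t-s})\big]\circ X_s\,ds.
\]
Together with the first formula in \eqref{Bdef}, it bounds the norm of this term by
\[
C\int_0^\infty e^{-\sigma_1t}\min\{1,\delta e^{Ct}\}\,dt,
\]
which tends to zero with $\delta$. Hence for small $\delta$ the operator $\Id-M_\omega(\lambda)$ is invertible whenever $\re\lambda\geq\sigma_1$. By Lemma~\ref{reduction}, $\Lambda(u)\leq\sigma_1$.
\end{proof}

\section{Unstable eigenvalues}\label{seclower}

We now turn to Theorem~\ref{lower}. Set $\theta=1-\sigma/\nu\in(2\alpha,1)$. Fix $\kappa$, and then a small $\eps>0$, such that
\begin{equation}\label{param}
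\max\{0,1-2\theta\}<\kappa<1-\theta,\qquad \kappa(\nu+\eps)<\sigma<\nu-\eps.
\end{equation}

Let $\gamma(\tau)$, $\tau\in\R$, be the homoclinic orbit. Its two ends bound one of the four sectors at $p$. We may assume that $\psi_0>\psi_0(p)$ in this sector. Otherwise we reflect the domain and replace $\psi_0$ by $-\psi_0(x_1,-x_2)$, which is a symmetry of the problem. Fix a short segment $\Sigma$ crossing $\gamma$ transversally at $\gamma(0)$.

Let $\psi$ be close to $\psi_0$ in $C^2$, and $u=\nabla^\perp\psi$. Then $u$ has a saddle $p_\psi$ near $p$, and we put $y=\psi-\psi(p_\psi)$. For small $|y|$, let $x(y,\tau)$ be the trajectory of $u$ that starts on $\Sigma$ at level $y$. If $y>0$, it follows $\gamma$ forward and backward into a neighborhood of $p$, where its two ends are joined by an arc of the level set. So it is periodic, and we denote its period by $T(y)$. Since $\partial_\tau x=u$ and $\partial_yx\cdot\nabla\psi=1$, in the coordinates $(y,\tau)$ we have
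\[
dx=dy\,d\tau,\qquad \{f,g\}=f_yg_\tau-f_\tau g_y.
\]
Coordinates of this kind were also used in \cite{SL1}.

\begin{lemma}\label{geometry}
Let $\|\psi-\psi_0\|_{C^2}$ and $y>0$ be sufficiently small, and write $U(\tau)=|u(x(y,\tau))|$. There are continuous functions $\tau_-(y)<0<\tau_+(y)$ with $\tau_+-\tau_-=T$ such that
\begin{gather}
c\sqrt y\leq U(\tau)\leq Ce^{-(\nu-\eps)|\tau|},\qquad |\partial_yx(y,\tau)|\leq\frac{C}{U(\tau)},\qquad \tau_-\leq\tau\leq\tau_+,\label{speed}\\
U(\tau+t)\leq Ce^{(\nu+\eps)|t|}U(\tau),\qquad \tau,t\in\R.\label{speedratio}
\end{gather}
The constants do not depend on $\psi$ or $y$. Moreover,
\begin{equation}\label{period}
yT'(y)\to-1/\nu\qquad\text{as } y+\|\psi-\psi_0\|_{C^2}\to0.
\end{equation}
\end{lemma}

\begin{proof}
These orbits stay away from all stagnation points other than $p_\psi$, so the proof of \eqref{ratio} gives \eqref{speedratio}.

The remaining claims are unaffected by an area preserving affine change of variables. We may therefore place $p_\psi$ at the origin, and assume that the Hessian of $\psi_0$ at $p$ is that of $\nu x_1x_2$, with our sector being the first quadrant. Given $\delta\ll\eps$, we have $\nabla u={\rm diag}(-\nu,\nu)+O(\delta)$ in a small fixed neighborhood of the origin. The orbit spends a bounded time per period outside this neighborhood, with $U$ comparable to $1$. Inside, the quantity $k=(u_2^2-u_1^2)/|u|^2$ satisfies
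\[
k'=2\nu(1-k^2)+O(\delta),\qquad(\log U)'=\nu k+O(\delta).
\]
The orbit enters with $k$ near $-1$ and leaves with $k$ near $1$. It crosses the interval $|k|\leq1-\eps/(2\nu)$ exactly once, in bounded time. Let $\tau_+$ be the first positive time at which $k=0$ in this neighborhood, and let $\tau_-=\tau_+-T$. Then
\begin{equation}\label{mono}
U(\tau')\leq Ce^{-(\nu-\eps)|\tau'-\tau|}U(\tau)\qquad\text{if } 0\leq\tau\leq\tau'\leq\tau_+\ \text{ or }\ \tau_-\leq\tau'\leq\tau\leq0.
\end{equation}
Since $u=\nu(-x_1,x_2)+O(\delta|x|)$ and $y=\nu x_1x_2+O(\delta|x|^2)$, both $U(\tau_\pm)$ and $|x(y,\tau_\pm)|$ are comparable to $\sqrt y$. This gives the bounds on $U$ in \eqref{speed}. By Lemma~\ref{shear} and \eqref{mono},
\[
|\partial_yx|\leq\frac1{U(\tau)}+CU(\tau)\Big(1+\Big|\int_0^\tau U(s)^{-2}ds\Big|\Big)\leq\frac C{U(\tau)}.
\]

Finally, $T(y)$ is the flux of $n=\nabla\psi/|\nabla\psi|^2$ through the orbit. By the divergence theorem, $T'(y)=\oint\dv n\,d\tau$. Parametrize the orbit by $t=\tau-\tau_+$, $0<\tau<T$. By \eqref{mono},
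\[
y|\dv n|\leq Cy/U^2\leq Ce^{-2(\nu-\eps)|t|}.
\]
In the limit considered in \eqref{period}, the functions $y^{-1}(\psi(\sqrt y\,\xi)-\psi(0))$ converge to $\nu\xi_1\xi_2$ in $C^2_{\rm loc}$, and the rescaled orbit converges to $\nu^{-1/2}(e^{-\nu t},e^{\nu t})$. Hence
\[
y\dv n\to-\frac{4\xi_1\xi_2}{\nu|\xi|^4}=-\frac1{\cosh^2(2\nu t)}.
\]
The integral of this function is $-1/\nu$, and dominated convergence gives \eqref{period}.
\end{proof}

Fix a nonzero function $0\leq\rho\in C_c^\infty((1,2))$. For small $z>0$, define the ripple by
\begin{equation}\label{ripple}
g_\psi=z^\theta\rho(y/z)\cos\big(T(y)/z\big)
\end{equation}
on the annulus swept by the orbits $x(y,\cdot)$, $z<y<2z$, and by $g_\psi=0$ elsewhere. Note that the phase involves the period function of $\psi$ itself. This will keep the echo exactly in resonance, without any need to compare the periods of $\psi$ and $\psi_0$.

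\begin{lemma}\label{steady}
For all small $z$ there is a steady flow $u=\nabla^\perp\psi$ such that
\[
\Delta\psi=F(\psi)+g_\psi,\qquad \|\psi-\psi_0\|_{C^{2,\alpha}}\leq Cz^{\theta-2\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{period}, $|T'|\leq C/z$ on the annulus. Hence $\|g_\psi\|_{L^\infty}\leq Cz^\theta$ and $\|\nabla g_\psi\|_{L^\infty}\leq Cz^{\theta-2}$, so $\|g_\psi\|_{C^\alpha}\leq Cz^{\theta-2\alpha}$. For fixed $z$, the orbits and their periods depend continuously on $\psi\in C^2$. Thus $\psi\mapsto g_\psi$ is continuous into $C^0$ and, by interpolation, into $C^{\alpha/2}$.

Consider the set of real functions $h$ with $h=0$ on $\partial D$ and $\|h\|_{C^{2,\alpha}}\leq r$. It is convex and compact in $C^2$. By \eqref{nondeg} and the Schauder estimates, the map
\[
h\mapsto\big(\Delta-F'(\psi_0)\big)^{-1}\big[F(\psi_0+h)-F(\psi_0)-F'(\psi_0)h+g_{\psi_0+h}\big]
\]
is continuous in $C^2$, and its values have $C^{2,\alpha}$ norm at most $C_0(r^2+z^{\theta-2\alpha})$. Take $r=2C_0z^{\theta-2\alpha}$. For small $z$, the Schauder theorem gives a fixed point $h$, and we set $\psi=\psi_0+h$.

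If $\psi\in C^{k+1,\alpha}$ with $k\geq1$, then the flow map and the return time $T$ are $C^{k,\alpha}$. So $g_\psi\in C^{k,\alpha}$, and $\psi\in C^{k+2,\alpha}$. Thus $\psi$ is smooth. Its Laplacian is constant along trajectories, so $u$ is a steady flow.
\end{proof}

From now on $u=u_z$ is this flow, $g=g_\psi$, and $o(1)$ refers to the limit $z\to0$. Integrating \eqref{period}, we find that
\begin{equation}\label{Tasym}
T(z)=\frac{1+o(1)}\nu\log\frac1z,\qquad T(zs)=T(z)-\frac{\log s}{\nu}+o(1),
\end{equation}
uniformly for $s\in I=(1,2)$. We will look for an eigenvalue of the form
\begin{equation}\label{lambda}
\lambda=\lambda(\zeta)=\frac iz+\frac{(1-\theta)\log(1/z)+\zeta}{T(z)},
\end{equation}
where $\zeta$ ranges over a fixed bounded set. All estimates below are uniform in such $\zeta$. By \eqref{Tasym}, $\lambda=\sigma+i/z+o(1)$.

Define operators $E_\pm:H\to L^2(I)$ by
\[
E_\pm\varphi(s)=z^{1/2}\int_{\tau_-(zs)}^{\tau_+(zs)}e^{\pm(\sigma+i/z)\tau}\varphi_\tau(zs,\tau)\,d\tau.
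\]
Since $|\varphi_\tau|\leq U|\nabla\varphi|$, the bound \eqref{speed} and the Cauchy--Schwarz inequality give, for any weight $A$,
\begin{equation}\label{weight}
\Big\|z^{1/2}\int_{\tau_-}^{\tau_+}A(\tau)\varphi_\tau(zs,\tau)\,d\tau\Big\|_{L^2(I)}\leq C\big\|Ae^{-(\nu-\eps)|\tau|}\big\|_{L^2(\R)}\|\varphi\|.
\end{equation}
In particular, by \eqref{param}, the operators $E_\pm$ are bounded uniformly in $z$. Let $E_-^t:L^2(I)\to H$ be the transpose, defined by $\langle E_-^tf,\chi\rangle=\int_If\,E_-\chi\,ds$. Set
\[
m(s)=\frac{\rho(s)s^{-\theta}}{2\nu},\qquad m_z(s)=m(s)\big(1+e^{-2iT(zs)/z}\big).
\]
The following proposition shows that only a single passage by the saddle contributes to $M_\omega$.

\begin{proposition}\label{echo}
In the operator norm on $H$,
\[
M_\omega(\lambda(\zeta))=e^{-\zeta}E_-^t\,m_z\,E_++o(1).
\]
\end{proposition}

\begin{proof}
The functions $F(\psi)$ are uniformly Lipschitz, so $\|M_{F(\psi)}(\lambda)\|=O(z)$ by \eqref{decay}. It remains to study $M_g$, for which we use the second formula in \eqref{Bdef}.

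Describe the annulus by $z<y<2z$, $\tau_-(y)<\tau\leq\tau_+(y)$. For $t>0$, the map $X_t$ sends $(y,\tau)$ to $(y,\tau')$, where $\tau'=\tau+t-\ell T(y)$ and $\ell\geq0$ counts the passages by the saddle. By the chain rule, almost everywhere
\begin{equation}\label{bracket}
\{\chi\circ X_t,\varphi\}=-\ell\,T'(y)\chi_\tau(y,\tau')\varphi_\tau(y,\tau)+\big[\chi_y(y,\tau')\varphi_\tau(y,\tau)-\chi_\tau(y,\tau')\varphi_y(y,\tau)\big].
\end{equation}
By \eqref{speed}, the term in square brackets is bounded by $|\nabla\varphi|\,|\nabla\chi|\circ X_t$ times
\[
C\Big(\frac{U(\tau)}{U(\tau')}+\frac{U(\tau')}{U(\tau)}\Big)\leq C\min\{z^{-1/2},e^{(\nu+\eps)t}\}\leq Cz^{-(1-\kappa)/2}e^{\kappa(\nu+\eps)t},
\]
where we also used \eqref{speedratio}. By \eqref{param}, its contribution to $M_g$ has norm $O(z^{\theta-(1-\kappa)/2})=o(1)$.

The first term in \eqref{bracket} vanishes for $\ell=0$. For each $\ell\geq1$, the time $t=\ell T+\tau'-\tau$ is positive for all $\tau,\tau'\in(\tau_-,\tau_+]$. Changing the variable $t$ to $\tau'$, we find that this term contributes to $\langle M_g\varphi,\chi\rangle$ exactly
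\[
\sum_{\ell\geq1}\int_I a_\ell(s)\Big(z^{1/2}\int_{\tau_-}^{\tau_+}e^{\lambda\tau}\varphi_\tau(zs,\tau)\,d\tau\Big)\Big(z^{1/2}\int_{\tau_-}^{\tau_+}e^{-\lambda\tau'}\chi_\tau(zs,\tau')\,d\tau'\Big)ds,
\]
where $a_\ell=-\ell gT'e^{-\ell\lambda T}$ is evaluated at $y=zs$. By \eqref{weight} and dominated convergence, the operators in the two parentheses differ from $E_+$ and $E_-$ by $o(1)$ in norm. By \eqref{Tasym} and \eqref{lambda},
\[
e^{-\lambda T(zs)}=(1+o(1))\,e^{-\zeta}(zs)^{1-\theta}e^{-iT(zs)/z}.
\]
Combining this with \eqref{period} and \eqref{ripple}, we get $a_1=e^{-\zeta}m_z+o(1)$ uniformly on $I$. We also get $|a_\ell|\leq C\ell z^{\theta-1}(Cz^{1-\theta})^\ell$, so the terms with $\ell\geq2$ add up to $O(z^{1-\theta})$.
\end{proof}

\begin{proposition}\label{limit}
The operators $E_+E_-^t$ converge in norm to a compact, self-adjoint, nonnegative and injective operator $K$ on $L^2(I)$.
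\end{proposition}

\begin{proof}
Using the coordinates $(y,\tau)$ of the unperturbed flow, define smooth functions of $\tau$ by
\[
P=|\nabla y|^2,\qquad Q=\nabla y\cdot\nabla\tau,\qquad R=|\nabla\tau|^2\qquad\text{at the point }\gamma(\tau).
\]
Here $PR-Q^2=1$, and $P=|u_0(\gamma(\tau))|^2$ decays exponentially. Thus
\[
q(\xi,\tau)=P\xi^2-2Q\xi+R\geq1/P,\qquad b(\xi)=\int_\R\frac{d\tau}{q(\xi,\tau)}
\]
define a positive continuous function $b$ that tends to zero at infinity. Let $Kf$ be obtained by extending $f$ by zero, applying the Fourier multiplier $b$, and restricting to $I$. Then $K$ has all the stated properties.

Fix $\eta\in C_c^\infty((-2,2))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$. Define $E^N_\pm$ by replacing $e^{\pm\sigma\tau}$ with $A_\pm(\tau)=\eta(\tau/N)e^{\pm\sigma\tau}$ in $E_\pm$. Define $K^N$ by replacing $1/q$ with $\eta(\tau/N)^2/q$ in $b$. As $N\to\infty$, we have $K^N\to K$ in norm, and $E_\pm^N\to E_\pm$ in norm uniformly in $z$ by \eqref{weight}. So it suffices to prove that $E_+^N(E_-^N)^t\to K^N$ for fixed $N$.

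For small $z$, the variables $(y,\tau)$ of the flow $u$ are coordinates on the rectangle $|y|\leq2\sqrt z$, $|\tau|\leq2N$. Since $u\to u_0$ in $C^1$, their metric coefficients converge to $P,Q,R$ uniformly on this rectangle. Hence, for $\varphi$ supported there,
\begin{equation}\label{frozen}
\langle\varphi,\chi\rangle=\iint\big[(P\varphi_y+Q\varphi_\tau)\chi_y+(Q\varphi_y+R\varphi_\tau)\chi_\tau\big]dy\,d\tau+o(1)\|\varphi\|\|\chi\|.
\end{equation}
Let $\|f\|_{L^2(I)}\leq1$. The inverse Fourier transform of $1/q$ in $\xi$ is $\frac12e^{(iQs-|s|)/P}$. Set
\[
\Phi(s,\tau)=\frac{iA_-(\tau)}2\int_Ie^{(iQ(s-s')-|s-s'|)/P}f(s')\,ds',\qquad W=P\Phi_s-iQ\Phi.
\]
Then $\widehat\Phi=iA_-\widehat f/q$, which means that
\begin{equation}\label{profile}
iW_s+Q\Phi_s-iR\Phi=A_-f.
\end{equation}
The functions $\Phi$, $W$ and their first derivatives are bounded in $L^2(ds\,d\tau)$ and decay exponentially as $|s|\to\infty$, uniformly in $f$. Define
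\[
\varphi=z^{1/2}e^{-i\tau/z}\eta(y/\sqrt z)\,\Phi(y/z,\tau),\qquad \Psi=iz^{1/2}e^{-i\tau/z}\eta(y/\sqrt z)\,W(y/z,\tau).
\]
Write $e_z=z^{-1/2}e^{-i\tau/z}$, and evaluate the profiles at $s=y/z$. Up to errors that are $O(z)$ in $L^2(dy\,d\tau)$,
\[
\varphi_y=e_z\Phi_s,\qquad\varphi_\tau=-ie_z\Phi,\qquad\Psi_y=ie_zW_s,\qquad\Psi_\tau=e_zW.
\]
In particular, $\|\varphi\|\leq C$. With the same accuracy, \eqref{profile} gives
\[
P\varphi_y+Q\varphi_\tau=\Psi_\tau,\qquad Q\varphi_y+R\varphi_\tau=-\Psi_y+e_zA_-f.
\]
We insert this into \eqref{frozen}. The integral of $\Psi_\tau\chi_y-\Psi_y\chi_\tau$ vanishes, because $\Psi$ has compact support. What remains is
\[
\langle\varphi,\chi\rangle=\int_If\,E_-^N\chi\,ds+o(1)\|\chi\|.
\]
Thus $(E_-^N)^tf=\varphi+o(1)$ in $H$, uniformly in $f$. On the other hand, in $L^2(I)$,
\[
E_+^N\varphi=\int A_+(-i\Phi+z\Phi_\tau)\,d\tau=K^Nf+O(z),
\]
since $-iA_+\widehat\Phi=\eta(\tau/N)^2\widehat f/q$.
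\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By \eqref{period}, uniformly on $I$,
\[
e^{-2iT(zs)/z}=\frac{\nu zs}{2i}\,\partial_se^{-2iT(zs)/z}+o(1).
\]
Integrating by parts, we see that $m_z\to m$ weak-$*$ in $L^\infty(I)$. Since $K^{1/2}$ is compact, it follows that
\[
K^{1/2}m_zK^{1/2}\to G=K^{1/2}mK^{1/2}
\]
in norm. The operator $G$ is compact and nonnegative. It is nonzero, since $m\not\equiv0$ and $K^{1/2}$ has dense range. Let $e^{\zeta_0}$, $\zeta_0\in\R$, be its largest eigenvalue. Choose a closed disk $Z$ centered at $\zeta_0$ such that $\Id-e^{-\zeta}G$ is invertible on $\partial Z$.

Consider a bounded family of operators $\mathcal N_z$, and the property that $\Id-\mathcal N_z$ has a uniformly bounded inverse for small $z$. This property is not affected by adding $o(1)$ to $\mathcal N_z$. It is also not affected by swapping two bounded factors, because
\[
(\Id-\mathcal A\mathcal B)^{-1}=\Id+\mathcal A(\Id-\mathcal B\mathcal A)^{-1}\mathcal B.
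\]
By Propositions~\ref{echo} and \ref{limit}, it therefore holds for all or none of the families
\[
M_\omega(\lambda(\zeta)),\qquad e^{-\zeta}m_zE_+E_-^t,\qquad e^{-\zeta}m_zK,\qquad e^{-\zeta}K^{1/2}m_zK^{1/2},\qquad e^{-\zeta}G.
\]
This is true along any sequence $z\to0$, and uniformly for $\zeta$ in a compact set. In particular, $(\Id-M_\omega(\lambda(\zeta)))^{-1}$ is uniformly bounded on $\partial Z$.

Suppose that, along some sequence $z\to0$, no $\lambda(\zeta)$ with $\zeta\in Z$ is an eigenvalue of $u_z$. By Lemma~\ref{reduction}, the inverse above is then analytic in $Z$. By the maximum principle, it is uniformly bounded at $\zeta_0$. Hence $\Id-e^{-\zeta_0}G$ is invertible, a contradiction. So for all small $z$ the flow $u_z$ has an eigenvalue $\lambda(\zeta)$ with $\zeta\in Z$, and $\lambda(\zeta)=\sigma+i/z+o(1)$. The convergence $u_z\to u_0$ in $C^{1,\alpha}$ follows from Lemma~\ref{steady}.
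\end{proof}

\begin{proof}[Proof of Corollary~\ref{formula}]
The inequality $\Lambda_\alpha(u_0)\geq\Lambda(u_0)$ is trivial. In view of Theorem~\ref{upper}, we only need to show that $\Lambda_\alpha(u_0)\geq(1-2\alpha)\mu$ when $\mu>0$ and $\alpha<1/2$. Let $p$ be a saddle with eigenvalues $\pm\mu$. An orbit leaving $p$ stays on a compact level set of $\psi_0$, so it converges to a saddle on the same level. By assumption, this saddle is $p$. Now apply Theorem~\ref{lower} with $\nu=\mu$, and let $\sigma\to(1-2\alpha)\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nohoiland}]
Let $\psi_0$ be the harmonic function equal to $0$ on the outer boundary and to $1$ on both inner boundaries. Then \eqref{nondeg} holds with $F=0$. By the Hopf lemma, $u_0$ does not vanish on $\partial D$. By the Poincar\'e--Hopf theorem, the indices of its zeros add up to $-1$. These are the zeros of the holomorphic function $\partial_1\psi_0-i\partial_2\psi_0$, and the index of each is minus its multiplicity. So there is exactly one stagnation point, and it is a nondegenerate saddle. Corollary~\ref{formula} with $\alpha=1/4$ gives steady flows $u_j\to u_0$ in $C^{1,1/4}$ with $\Lambda(u_j)\geq\mu/3$. Their vorticities tend uniformly to $\omega_0=0$.
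\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, New York, 1998

\bibitem{BM} J.~Bedrossian and N.~Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES {\bf 122} (2015), 195--300

\bibitem{BFY} L.~Belenkaya, S.~Friedlander and V.~Yudovich, \emph{The unstable spectrum of oscillating shear flows}, SIAM J. Appl. Math. {\bf 59} (1999), 1701--1715

\bibitem{CCDV} G.~Cao-Labora, M.~Colombo, M.~Dolce and P.~Ventura, \emph{Instability of two-dimensional Taylor-Green vortices}, preprint arXiv:2601.23040

\bibitem{DR} P.~G.~Drazin and W.~H.~Reid, \emph{Hydrodynamic Stability}, second edition, Cambridge University Press, 2004

\bibitem{FSV} S.~Friedlander, W.~Strauss and M.~Vishik, \emph{Robustness of instability for the two-dimensional Euler equations}, SIAM J. Math. Anal. {\bf 30} (1999), 1343--1354

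\bibitem{FV} S.~Friedlander and M.~Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. {\bf 66} (1991), 2204--2206

\bibitem{FVY} S.~Friedlander, M.~Vishik and V.~Yudovich, \emph{Unstable eigenvalues associated with inviscid fluid flows}, J. Math. Fluid Mech. {\bf 2} (2000), 365--380

\bibitem{GOM} R.~W.~Gould, T.~M.~O'Neil and J.~H.~Malmberg, \emph{Plasma wave echo}, Phys. Rev. Lett. {\bf 19} (1967), 219--222

\bibitem{Hoi} E.~H{\o}iland, \emph{On two-dimensional perturbation of linear flow}, Geofys. Publ. {\bf 18} (1953), no.~9

\bibitem{How} L.~N.~Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. {\bf 10} (1961), 509--512

\bibitem{LV} Y.~Latushkin and S.~Vasudevan, \emph{Eigenvalues of the linearized 2D Euler equations via Birman-Schwinger and Lin's operators}, arXiv:1802.01813

\bibitem{LH} A.~Lifschitz and E.~Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A {\bf 3} (1991), 2644--2651

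\bibitem{Lin1} Z.~Lin, \emph{Some stability and instability criteria for ideal plane flows}, Commun. Math. Phys. {\bf 246} (2004), 87--112

\bibitem{Lin2} Z.~Lin, \emph{Nonlinear instability of ideal plane flows}, Int. Math. Res. Not. (2004), no.~41, 2147--2178

\bibitem{LZ} Z.~Lin and C.~Zeng, \emph{Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. {\bf 200} (2011), 1075--1097

\bibitem{Orr} W.~M'F.~Orr, \emph{The stability or instability of the steady motions of a perfect liquid and of a viscous liquid. Part I}, Proc. Roy. Irish Acad. A {\bf 27} (1907), 9--68

\bibitem{SL1} R.~Shvydkoy and Y.~Latushkin, \emph{Essential spectrum of the linearized 2D Euler equation and Lyapunov-Oseledets exponents}, J. Math. Fluid Mech. {\bf 7} (2005), 164--178

\bibitem{SL2} R.~Shvydkoy and Y.~Latushkin, \emph{The essential spectrum of the linearized 2D Euler operator is a vertical band}, Contemp. Math. {\bf 327} (2003), 299--304

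\bibitem{ZPS} X.~Zhao, B.~Protas and R.~Shvydkoy, \emph{On the inviscid instability of the 2-D Taylor--Green vortex}, J. Fluid Mech. {\bf 999} (2024), A64

\end{thebibliography}

\end{document}
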